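\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calx}{\mathcal{X}}
\DeclareMathOperator{\symp}{Symp}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\ham}{Ham}

\begin{document}

\title[Symplectomorphism groups of minimal surfaces]{Higher homotopy of symplectomorphism groups of minimal surfaces and Gromov--Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hamiltonian group of a minimal projective surface can have a homotopy group of infinite rank. This occurs in any prescribed positive even degree, for simply-connected surfaces of general type with the Fubini--Study form. The classes come from Kronheimer's spheres of symplectic forms. We prove that these spheres do not lift to the diffeomorphism group by using the associativity of quantum cohomology.
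\end{abstract}

\maketitle

\section{Main result}
Let $(X,\omega)$ be a closed symplectic 4-manifold. For $j\geq 0$, put
\[
K_j(X,\omega)=\ker\left[\pi_j\symp(X,\omega)\to\pi_j\diff(X)\right].
\]
Seidel \cite{Sei-2} showed that $K_0$ is often non-trivial. It is infinitely generated for many K3 surfaces. This was proved by Sheridan and Smith \cite{SS} through mirror symmetry, and then by Smirnov \cite{Sm}, for a much larger set of K\"ahler classes, through Seiberg--Witten theory. Mu\~noz-Ech\'aniz \cite{ME} gave a version for arbitrary symplectic forms on K3. For general 4-manifolds, his results concern the space of symplectic forms and not the group $\symp(X,\omega)$.

For $j>0$, the known results are mostly about rational and ruled surfaces, as in the work of Gromov \cite{Gr} and Abreu--McDuff \cite{AM}, or about blow-ups \cite{Ke}. In particular, Du \cite{Du} found infinitely generated higher homotopy groups for blow-ups of Calabi--Yau surfaces. We know of no simply-connected minimal symplectic 4-manifold with $b_2^+>1$ for which the identity component of $\symp(X,\omega)$ has been shown to be non-contractible.

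The closest result is due to Kronheimer \cite{K}. From deformations of the singularity obtained by contracting a $(-m)$-sphere, he built essential $(2m-3)$-spheres in the space of cohomologous symplectic forms. By Moser's theorem, such a sphere either lifts to $\diff(X)$ or gives a non-zero element of $K_{2m-4}$. Kronheimer's invariant does not say which. For K3 surfaces and $m=2$, Smirnov settled this by means of the conjugation symmetry of the Seiberg--Witten equations, in a way that relies on $c_1(X)=0$. We settle it for all $m\geq 3$ and all minimal manifolds with $b_2^+>1$, and deduce the following.

\begin{theorem}\label{t:main}
Let $n\geq d\geq 3$, and let $X\subset\pp^1\times\pp^2$ be a smooth surface of bidegree $(n,d)$. Let $\omega$ be the Fubini--Study form given by the Segre embedding in $\pp^5$. Then $K_{2(n-d+1)}(X,\omega)$ contains a free abelian group of infinite rank.
\end{theorem}

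These surfaces are minimal and simply-connected. They are the elliptic surfaces $E(n)$ if $d=3$, and are of general type if $d\geq 4$. For example, $\pi_2\ham(X,\omega)$ has infinite rank whenever $X$ is a transverse intersection of the Segre threefold with a hypersurface of degree at least $3$. The bidegree $(2,3)$, just outside our range, gives a K3 surface and the group $K_0$, which is the setting of \cite{Sm}.

Non-zero classes exist under much weaker assumptions.

\begin{theorem}\label{t:sphere}
Let $(X,\omega')$ be a closed minimal symplectic 4-manifold with $b_2^+>1$ that contains a symplectic sphere of self-intersection $-m$, where $m\geq 3$. Then $\omega'$ is deformation equivalent to a symplectic form $\omega$ for which $K_{2m-4}(X,\omega)$ has an element of infinite order.
\end{theorem}

For instance, this applies with $m=e-2$ to a surface of degree $e\geq 5$ in $\pp^3$, since such a surface can be deformed to contain a line.

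\smallskip
The argument has three steps.
\begin{enumerate}
\item[1)] We prove a vanishing theorem for counts of holomorphic spheres in the fibers of a symplectic bundle over $S^{2k}$, $k\geq 2$, with minimal fiber. To do so, we pull the bundle back to the product of $\pp^1$ and a torus, and compare spheres in the fibers with spheres of degree one over $\pp^1$.
\item[2)] We consider discs of almost complex structures whose center carries a $(-m)$-sphere of zero area. The boundary of such a disc gives a class $\theta\in K_{2m-4}(X,\omega)$. A linear relation among these classes would produce a bundle that contradicts step 1.
\item[3)] We obtain one such disc by degenerating the Segre threefold to a cone, and infinitely many by applying monodromy.
\end{enumerate}
The comparison of fiber curves with sections in step 1 is modelled on the work of Seidel \cite{Sei-1}, Lalonde--McDuff--Polterovich \cite{LMP} and McDuff \cite{McD-2} on fibrations over $S^2$. Savelyev \cite{Sa} counted sections in families of such fibrations. Counts of fiber curves were used to study symplectomorphism groups by L\^e--Ono \cite{LO} and Bu\c{s}e \cite{Bu}. For ruled surfaces, classes analogous to $\theta$ appear in \cite{AM}.

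\begin{remark}
Put $j=2(n-d+1)$. By Theorem \ref{t:main} and the Milnor--Moore theorem, $H_*(\ham(X,\omega);\qq)$ is infinite-dimensional in every degree that is a positive multiple of $j$.
\end{remark}

\begin{remark}
We only construct subgroups, and do not compute any homotopy group completely. We also do not decide whether $K_0$ can be infinitely generated for a surface of general type. That group need not be abelian, so a large subgroup would not be enough.
\end{remark}

\section{Gromov--Witten invariants}\label{s:gw}
We list the properties of genus-zero invariants that will be needed. For constructions valid on every closed symplectic manifold, see \cite{FO, LT, HS, H}. Cohomology is taken with real coefficients, and all insertions have even degree.

Let $P$ be a closed manifold with an almost complex structure $J$ tamed by a symplectic form, and let $A\in H_2(P;\zz)$. The space of stable $J$-holomorphic maps of genus zero in the class $A$, with $l$ marked points, carries a virtual fundamental class in its \v{C}ech homology. Over the open set of regular maps without automorphisms, this class restricts to the ordinary fundamental class. Evaluation at the marked points gives symmetric multilinear invariants $\langle x_1,\dots,x_l\rangle_A$. Define $x*_Ay\in H^*(P)$ by
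\[
\int_P(x*_Ay)\,z=\langle x,y,z\rangle_A\quad\text{for all $z$.}
\]
Then $x*_0y$ is the cup product $xy$. The first two properties below follow from the above description of the virtual class. The other two are among the Kontsevich--Manin axioms.
\begin{enumerate}
\item[(G1)] If all stable maps in the class $A$ lie in an open set $U$, then $x*_Ay$ is Poincar\'e dual to a cycle in $U$.
\item[(G2)] Let $x_1$ be Poincar\'e dual to a cycle $\Gamma$. If every stable map in the class $A$ that meets $\Gamma$ is regular and has no automorphisms, then $\langle x_1,\dots,x_l\rangle_A$ is the usual signed intersection number. It is zero if there are no such maps.
\item[(G3)] If $A\neq 0$ and $z\in H^2(P)$, then $\langle x,y,z\rangle_A=z(A)\,\langle x,y\rangle_A$.
\item[(G4)] For every $S\in H_2(P;\zz)$, the finite sum
\[
[x,y\,|\,z,w]_S=\sum_{A+A'=S}\ \int_P(x*_Ay)\,(z*_{A'}w)
\]
is symmetric in all four arguments.
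\end{enumerate}

\section{Families of almost complex structures}
By a \emph{family} over $B$ we mean a smooth fiber bundle $\pi\colon P\to B$, with fiber a closed 4-manifold $X$, together with almost complex structures $J_b$ on the fibers $X_b$ that depend smoothly on $b$. A $J_b$-holomorphic sphere $f\colon\pp^1\to X_b$ is \emph{regular in the family} if the linearization of the Cauchy--Riemann equation with respect to the pair $(b,f)$ is surjective. An embedded sphere of self-intersection $-m$ has index $2-2m$ modulo reparametrization. So if it is regular in the family and $\dim B=2m-2$, then it is isolated.

Suppose that $B$ is a complex manifold. Call an almost complex structure $J$ on $P$ \emph{fibered} if $\pi$ is holomorphic and $J$ restricts to $J_b$ on each fiber. Every connection on $P$ determines such a $J$. Part (b) of the next lemma is Thurston's construction, in the form used by Gompf \cite{Go}.

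\begin{lemma}\label{l:total}
Let $J$ be a fibered almost complex structure.
\begin{enumerate}
\item[(a)] A sphere in a fiber is regular for $J$ if and only if it is regular in the family.
\item[(b)] Suppose that $B$ is a closed K\"ahler manifold and that there is a class $\alpha\in H^2(P)$ such that each $J_b$ is tamed by a symplectic form in the class $\alpha|_{X_b}$. Then $J$ is tamed by a symplectic form.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The linearized operator on $f^*TP$ preserves the vertical subbundle. On the quotient, which is the trivial bundle with fiber $T_bB$, it induces the standard $\bar\partial$. The latter is onto, and its kernel is $T_bB$. Hence $f$ is regular for $J$ exactly when the connecting map from $T_bB$ to the cokernel of the vertical operator is onto. This map is the derivative of the equation with respect to $b$.

(b) Let $\tau_0$ be a closed form representing $\alpha$. For each $b$, choose a 1-form $\lambda_b$ on $P$ such that $\tau_0+d\lambda_b$ tames $J_b$ on $X_b$. It then does so on all nearby fibers. Patch finitely many of the $\lambda_b$ into a 1-form $\lambda$ by a partition of unity on $B$. Since taming is a convex condition, $\tau_0+d\lambda$ tames every $J_b$. Adding a large multiple of the pull-back of a K\"ahler form on $B$ gives a closed form that tames $J$.
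\end{proof}

In particular, a smooth rational curve $C$ in a fiber of a holomorphic family $\calx\to B$ is regular in the family if $H^1(C,N_{C/\calx})=0$.

Minimality enters only through the following standard fact.

\begin{lemma}\label{l:free}
If $(X,\omega)$ is minimal and $b_2^+(X)>1$, then a generic compatible almost complex structure has no non-constant holomorphic spheres.
\end{lemma}

\begin{proof}
Suppose there is such a sphere. Then there is a simple one, say $C$. For a generic structure all simple spheres are regular \cite{MS}, so $c_1(C)\geq 1$. By Taubes \cite{T}, the class $-c_1(X)$ is Poincar\'e dual to a holomorphic curve with positive multiplicities, possibly empty. As $C$ has negative intersection with this curve, it is one of its components and $C^2<0$. The adjunction inequality gives $C^2\geq c_1(C)-2\geq-1$, where the first inequality is an equality only if $C$ is embedded. So $C$ is an exceptional sphere, contrary to minimality.
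\end{proof}

\section{A vanishing theorem}\label{s:vanish}
Fix $k\geq 2$ and a complex torus $T$ of dimension $k-1$, and put $B=\pp^1\times T$. Let $W\subset B$ be a closed coordinate ball, so small that its projection to $T$ is not onto. In this section $P\to B$ is a family with two properties.
\begin{enumerate}
\item[(F1)] Over a neighbourhood of $B-\operatorname{int}W$, it is identified with the constant family $(X,J_*)$, where $J_*$ has no non-constant holomorphic spheres.
\end{enumerate}
Thus $P$ is pulled back from a bundle $P'$ over the sphere $W/\partial W=S^{2k}$. We have $H^i(P',X)\cong H^{i-2k}(X)$, and likewise in homology. Since $2k\geq4$, every class $a\in H^2(X)$ extends uniquely to $P'$. We denote the pull-back of this extension to $P$ by $a$ as well. For the same reason, $H_2(X;\zz)$ injects into $H_2(P;\zz)$. The second property is:
\begin{enumerate}
\item[(F2)] There is one class in $H^2(X)$ such that each $J_b$ is tamed by a symplectic form in that class.
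\end{enumerate}
Choose a fibered $J$ on $P$ that is a product over $B-W$. By Lemma \ref{l:total}(b), the invariants of \S\,\ref{s:gw} are defined.

\begin{proposition}\label{p:vanish}
If $a\in H^2(X)$ satisfies $a^2=0$ in $H^4(X)$, then $\langle a,a,a\rangle_\sigma=0$ for every non-zero $\sigma\in H_2(X;\zz)$.
\end{proposition}

\begin{proof}
Let $u\in H^2(P)$ be the pull-back of the positive generator of $H^2(\pp^1)$. Let $\Phi\subset H^*(P)$ be the subspace of classes that are Poincar\'e dual to cycles in a single fiber. It does not depend on the fiber, and $u\Phi=0$. On $P'$, the class $a^2$ comes from $H^4(P',X)\cong H^{4-2k}(X)$. So it is zero if $k>2$, and is dual to a multiple of the fiber if $k=2$. Therefore, on $P$,
\begin{equation}\label{e:cup}
u^2=0,\qquad a^2\in\Phi,\qquad ua^2=0.
\end{equation}

Every genus-zero stable map to $P$ projects to a point of $T$, and its class $A$ satisfies $u(A)\geq 0$. We examine the cases $u(A)=0$ and $u(A)=1$.

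Suppose that $u(A)=0$ and $A\neq 0$. A stable map in the class $A$ lies in a fiber, and by (F1) this fiber is over $W$. Since $W$ has a contractible neighbourhood, (G1) gives $x*_Ay\in\Phi$ for all $x,y$. Hence $\langle x,y,uz\rangle_A=0$ for all $x,y,z$, and so $x*_A(uz)=0$. Together with \eqref{e:cup}, this shows that for every $A$ with $u(A)=0$, including $A=0$,
\begin{equation}\label{e:vertical}
a*_Aa\in\Phi,\qquad u*_Au=u*_A(ua)=a*_A(ua)=0,\qquad
a*_Au=\begin{cases}ua&\text{if $A=0$,}\\ 0&\text{if $A\neq0$.}\end{cases}
\end{equation}

Suppose now that $u(A)=1$. Choose $t\in T$ outside the projection of $W$. Over a neighbourhood of $t$, the manifold $(P,J)$ is the product of $(X,J_*)\times\pp^1$ with that neighbourhood. Apart from constant components, the only stable maps there of degree one over $\pp^1$ are the constant sections. They have trivial normal bundle, so they are regular. Let $S_0$ be their homology class. A class $\varphi\in\Phi$ is dual to a cycle $\Gamma$ in a fiber over $\pp^1\times\{t\}$, and the constant sections through $\Gamma$ sweep out $\Gamma\times\pp^1$. So (G2) and (G3) give
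\begin{equation}\label{e:section}
\langle\varphi,u,ua\rangle_A=\begin{cases}\int_P\varphi\,a&\text{if $A=S_0$,}\\ 0&\text{otherwise,}\end{cases}
\qquad\text{for $\varphi\in\Phi$ and $u(A)=1$.}
\end{equation}

We apply (G4) to the class $S=S_0+\sigma$. In any splitting $S=A+A'$ that contributes, $u$ takes the value $0$ on one summand and $1$ on the other. By \eqref{e:vertical} and (G3),
\[
[u,u\,|\,a,ua]_S=0,\qquad
[a,u\,|\,u,ua]_S=\langle ua,u,ua\rangle_S=\langle ua,ua\rangle_S.
\]
The two left-hand sides are equal, so $\langle ua,ua\rangle_S=0$. In the same way,
\[
[a,u\,|\,a,ua]_S=\langle ua,a,ua\rangle_S=a(S)\,\langle ua,ua\rangle_S=0.
\]
On the other hand, \eqref{e:vertical} and \eqref{e:section} give
\[
[a,a\,|\,u,ua]_S=\sum_{u(A)=0}\langle a*_Aa,\,u,\,ua\rangle_{S-A}=\int_P(a*_\sigma a)\,a=\langle a,a,a\rangle_\sigma.
\]
The last two displayed quantities agree by (G4).
\end{proof}

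\section{The classes $\theta$}\label{s:theta}
Let $(X,\omega)$ be a closed symplectic 4-manifold, $\kappa=[\omega]$, and $G$ the identity component of $\symp(X,\omega)$. Fix an integer $m\geq3$ and a class $\eta\in H^2(X)$. Let $D$ be a closed ball about $0$ in $\cc^{m-1}$, with a basepoint $b_1\in\partial D$. The next definition isolates what we need from the examples in \cite{K}.

\begin{definition}\label{d:disc}
A \emph{Kronheimer disc of type $(m,\eta)$} is a smooth family $\{J_b\}_{b\in D}$ of almost complex structures on $X$ with the following properties.
\begin{enumerate}
\item[(D1)] For $b\neq0$, the structure $J_b$ is tamed by a symplectic form in the class $\kappa$. The structure $J_{b_1}$ is tamed by $\omega$.
\item[(D2)] For all small $\varepsilon>0$, the structure $J_0$ is tamed by a symplectic form in the class $\kappa+\varepsilon\eta$.
\item[(D3)] There is an embedded $J_0$-holomorphic sphere $C$ with $C^2=-m$ and $\kappa(C)=0$, and $\kappa$ is positive on every other irreducible $J_0$-holomorphic curve.
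\item[(D4)] The sphere $C$ is regular in the family.
\end{enumerate}
We call $[C]\in H_2(X;\zz)$ the \emph{class} of the disc.
\end{definition}

By (D1) and convexity, we can choose taming forms $\omega_b$ in the class $\kappa$ that depend smoothly on $b\in D-\{0\}$, with $\omega_{b_1}=\omega$. The choice is unique up to homotopy. By Moser's theorem, these forms make $X\times\partial D$ a locally trivial symplectic bundle. The base $\partial D=S^{2m-3}$ is simply-connected, and the fiber over $b_1$ is $(X,\omega)$, so the structure group reduces to $G$. Let
\[
\theta\in\pi_{2m-3}(BG)=\pi_{2m-4}(G)
\]
be the class of this bundle. Since the bundle is smoothly trivial, $\theta\in K_{2m-4}(X,\omega)$.

\begin{proposition}\label{p:independent}
Suppose that $(X,\omega)$ is minimal and $b_2^+(X)>1$. Consider Kronheimer discs of the same type $(m,\eta)$ whose classes $\sigma_1,\dots,\sigma_l$ are pairwise distinct. Then the corresponding elements $\theta_1,\dots,\theta_l$ of $K_{2m-4}(X,\omega)$ are linearly independent over $\zz$.
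\end{proposition}

\begin{proof}
Assume that $\sum n_i\theta_i=0$ with $n_1\neq0$. We construct a family as in \S\,\ref{s:vanish}, with $k=m-1$.

For each $i$, place $|n_i|$ copies of $D$ in the interior of $W$. We take all the balls disjoint, and the copies with the same index $i$ to be translates of one another. They are embedded preserving the orientation if $n_i>0$ and reversing it if $n_i<0$. Let $W^\circ$ be the complement of their interiors in $W$. It is homotopy equivalent to the wedge of its inner boundary spheres, and $\partial W$ represents the sum of these spheres. Hence there is a $G$-bundle over $W^\circ$ whose restriction to the boundary of each copy of the $i$th disc is the bundle defining $\theta_i$. Its restriction to $\partial W$ is classified by $\sum n_i\theta_i$, so it is trivial. Extend the bundle trivially over $B-W$, and fill in each hole with $X\times D$. This gives a smooth bundle $P\to B$. Since $G$ acts trivially on homology, the identifications of the homology of the fibers with that of $X$ agree on all the pieces.

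Over the copies of $D$, use the given almost complex structures. Over a neighbourhood of $B-\operatorname{int}W$, use a constant $\omega$-compatible structure $J_*$ provided by Lemma \ref{l:free}. The space of structures tamed by a symplectic form is contractible, so these choices extend to structures over $W^\circ$ that are tamed by the fiberwise forms. Then (F1) holds, and $J_b$ is tamed by a form in the class $\kappa$ unless $b$ is the center of one of the discs.

We check (F2). Fix $\varepsilon_0>0$ such that (D2) holds for all the discs whenever $0<\varepsilon\leq\varepsilon_0$. Taming is an open condition, so on some open neighbourhood of the centers every $J_b$ is tamed by a form in the class $\kappa+\varepsilon_0\eta$. By (D2) at the centers, and by convexity at the other points, the same is true there for $\kappa+\varepsilon\eta$ with any $0<\varepsilon\leq\varepsilon_0$. On the complement of this neighbourhood, which is compact, it is true for all small $\varepsilon$. So (F2) holds for the class $\kappa+\varepsilon\eta$ with $\varepsilon$ small. Choose the fibered structure $J$ using the product connection near the centers.

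Now we find the stable maps in the class $\sigma_1$. Each of them lies in a fiber. Since $\kappa(\sigma_1)=0$, this fiber is over a center, say that of a copy of the $i$th disc. By (D3), the map covers the distinguished sphere in that fiber, so $\sigma_1=e\sigma_i$ for some $e\geq1$. Both classes have square $-m$, so $e=1$ and $i=1$. Thus the curves in the class $\sigma_1$ are exactly $|n_1|$ embedded spheres. They are regular by (D4) and Lemma \ref{l:total}(a). They have isomorphic neighbourhoods in $(P,J)$, so they all count with the same sign. Therefore
\[
\langle a,a,a\rangle_{\sigma_1}=\pm\,n_1\,a(\sigma_1)^3\quad\text{for every $a\in H^2(X)$.}
\]
Take $a=\mathrm{PD}(\sigma_1)+c\kappa$, where $c\in\rr$ satisfies $c^2\int_X\kappa^2=m$. Then $a^2=0$ and $a(\sigma_1)=-m\neq0$. This contradicts Proposition \ref{p:vanish}.
\end{proof}

\section{Proof of Theorem \ref{t:sphere}}
By Proposition \ref{p:independent}, it is enough to construct one Kronheimer disc. We use the local deformation considered in \cite{K}.

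Let $Z$ be the total space of $\calo(-1)^{\oplus m}$ over $\pp^1$. The exact sequence
\[
0\to\calo(-m)\to\calo(-1)^{\oplus m}\to\calo^{\oplus(m-1)}\to0
\]
gives a holomorphic submersion $Z\to\cc^{m-1}$. Its fiber $Z_0$ is the total space of $\calo(-m)$, and the other fibers $Z_b$ miss the zero section. The tautological map $Z\to\cc^{2m}$ contracts the zero section and is an embedding elsewhere. Let $\psi$ be the pull-back of the squared norm. Then $dd^c\psi$ is semipositive on $Z$, and is positive away from the zero section.

On $Z_0$ minus the zero section, $dd^c\log\psi$ is the pull-back of an area form on $\pp^1$. So for $c>0$, the form $dd^c(\psi+c\log\psi)$ extends to a K\"ahler form on $Z_0$. Let $C\subset X$ be the given sphere. For suitable $c,r>0$, the symplectic neighbourhood theorem identifies a neighbourhood of $C$ in $(X,\omega')$ with $\{\psi<4r\}\subset Z_0$, equipped with this form. Choose an $\omega'$-tame structure $J_0$ on $X$ that agrees with the complex structure of $Z_0$ on $\{\psi\leq3r\}$.

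Let $h$ be a smooth, convex, non-decreasing function that is constant for $t\leq\log r$ and equals $t$ for $t\geq\log 2r$. Define a closed form $\omega_0$ on $X$ by
\[
\omega_0=dd^c\big(\psi+c\,h(\log\psi)\big)\quad\text{on $\{\psi\leq3r\}$,}\qquad\omega_0=\omega'\quad\text{elsewhere.}
\]
It is non-negative on complex lines, tames $J_0$ away from $C$, and has zero integral over $C$. Put $\kappa=[\omega_0]$ and $\eta=[\omega']-\kappa$. Then (D3) holds. So does (D2), since $(1-\varepsilon)\omega_0+\varepsilon\omega'$ tames $J_0$ for $0<\varepsilon\leq1$.

Write $U_r=\{\psi\leq r\}\subset Z_0$. For small $b\in\cc^{m-1}$, choose embeddings $f_b\colon U_r\to Z_b$ that depend smoothly on $b$, with $f_0$ the inclusion. Extend $J_0$ to a smooth family $J_b$ on $X$ such that $f_b$ is holomorphic on $U_{r/2}$. The zero section of $Z$ has normal bundle $\calo(-1)^{\oplus m}$, so (D4) holds. Let $\chi$ be a function that equals $1$ on $U_{r/2}$ and is supported in the interior of $U_r$. Put
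\[
\omega_b=\omega_0+d\big(\chi\,(f_b^*d^c\psi-f_0^*d^c\psi)\big).
\]
On $U_{r/2}$ this form equals $f_b^*dd^c\psi$, which tames $J_b$ if $b\neq0$. On the rest of $X$ it tames $J_b$ for all small $b$, because $\omega_0$ tames $J_0$ on the compact set $X-\operatorname{int}U_{r/2}$. Hence (D1) holds on a small ball $D$, with $\omega=\omega_{b_1}$.

If $D$ is small enough, then $J_{b_1}$ is tamed by both $\omega$ and $\omega'$. The segment between these forms then consists of symplectic forms. Exceptional spheres persist under deformation \cite{McD-1}, so $(X,\omega)$ is minimal, and Proposition \ref{p:independent} applies. \qed

\section{A degeneration of the Segre threefold}\label{s:segre}
Fix $n\geq d\geq3$, and put $r=n-d$ and $m=r+3$. Let $[t_0:t_1]$ and $[x_0:\dots:x_5]$ be coordinates on $\pp^1\times\pp^5$, and let $F$ and $L$ be the hyperplane classes of the two factors. For $s\in\cc$, define $Y_s\subset\pp^1\times\pp^5$ by
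\begin{equation}\label{e:scroll}
t_1x_0=t_0(x_1+sx_5),\qquad t_1x_1=t_0x_2,\qquad t_1x_3=t_0x_4.
\end{equation}
For each $t\in\pp^1$ these are three independent linear equations in $x$, so $Y_s$ is a $\pp^2$-bundle over $\pp^1$. They say that every column of the matrix
\[
\begin{pmatrix}x_0&x_1&x_3\\ x_1+sx_5&x_2&x_4\end{pmatrix}
\]
is a multiple of $(t_0,t_1)$. If $s\neq0$, then the six entries are independent linear forms. In this case $Y_s\cong\pp^1\times\pp^2$, and the projection to $\pp^5$ is the Segre embedding. If $s=0$, then the matrix vanishes only at $p=[0:\dots:0:1]$. In this case the projection contracts the curve
\[
C=\pp^1\times\{p\}\subset Y_0
\]
and is injective on its complement.

Let $g(t,x)$ be a general form of bidegree $(r,d)$ in which the monomial $x_5^d$ does not occur. Let $b=(s,q)$, where $q$ is a form of degree $r$ in $t$. Thus $b$ ranges over $\cc^{r+2}=\cc^{m-1}$. Put
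\[
X_b=Y_s\cap\{g(t,x)+q(t)\,x_5^d=0\}.
\]
For $s\neq0$, this is a surface of bidegree $(r+d,d)=(n,d)$ in $\pp^1\times\pp^2$.

\begin{lemma}\label{l:segre}
Over a small ball $D$ about $b=0$, the surfaces $X_b$ form a smooth family $\calx\to D$ with the following properties.
\begin{enumerate}
\item[(a)] The class $L$ is ample on $X_b$ for $b\neq0$. On $X_0$ it is zero on $C$ and positive on all other irreducible curves.
\item[(b)] The curve $C\subset X_0$ has self-intersection $-m$ and is regular in the family.
\end{enumerate}
\end{lemma}

\begin{proof}
The forms $g$ have base locus $C$, so $X_0$ is smooth away from $C$ by Bertini's theorem. Near $C$ we use the chart $x_5=1$. By \eqref{e:scroll}, the normal bundle $N$ of $C$ in $Y_0$ is the kernel of a surjection $\calo^{\oplus5}\to\calo(1)^{\oplus3}$. So it has rank $2$ and degree $-3$. The linear part $\sum_{i\leq4}g_i(t)x_i$ of $g$ defines a section of $N^*\otimes\calo(r)$. The sections obtained in this way generate that bundle, and its rank exceeds $\dim C$. Hence a general one has no zeros. It follows that $X_0$ is smooth along $C$, and that $N_{C/X_0}$ is the kernel of a surjection $N\to\calo(r)$. Its degree is $-3-r=-m$. Since $X_0$ is cut out transversally by its four equations, so is $X_b$ for small $b$.

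The surface $X_b$ contains $C$ only if $s=0$ and $q=0$. So for $b\neq0$ the projection $X_b\to\pp^5$ is finite, and for $b=0$ it contracts $C$ and no other curve. This proves (a).

The normal bundle of $C$ in $\pp^1\times\pp^5\times D$ is trivial. Hence a section of $N_{C/\calx}$ is a constant vector $(\dot x_0,\dots,\dot x_4,\dot s,\dot q)$ such that, for all $t$,
\[
t_1\dot x_0=t_0(\dot x_1+\dot s),\quad t_1\dot x_1=t_0\dot x_2,\quad t_1\dot x_3=t_0\dot x_4,\quad\sum_{i\leq4}g_i(t)\dot x_i+\dot q(t)=0.
\]
The first three equations force $\dot s$ and all the $\dot x_i$ to vanish, and the last one then gives $\dot q=0$. So $H^0(N_{C/\calx})=0$. This bundle is an extension of $\calo^{\oplus(m-1)}$ by $\calo(-m)$, so its Euler characteristic is zero. Therefore $H^1(N_{C/\calx})=0$, which completes the proof of (b).
\end{proof}

\section{Proof of Theorem \ref{t:main}}
Let $(X,\omega)$ be as in the theorem, and keep the notation of \S\,\ref{s:segre}. We also write $F$ and $L$ for the classes of $\calo(1,0)$ and $\calo(1,1)$ on $X$, and scale $\omega$ so that $[\omega]=L$. Note that $2m-4=2(n-d+1)$.

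The canonical bundle of $X$ is $\calo(n-2,d-3)$. It is globally generated, so it is nef, $h^{2,0}(X)>0$, and $b_2^+(X)>1$. The class of a symplectic exceptional sphere would be represented by an effective curve for every tame almost complex structure \cite{McD-1}, and would have canonical degree $-1$. This is impossible for the complex structure of $X$. So $(X,\omega)$ is minimal.

The smooth surfaces of bidegree $(n,d)$ form a connected family. By Moser's theorem, a path in this family gives a symplectomorphism between the surfaces at its ends, and this map preserves $F$ and $L$. Choose $b_1\in\partial D$ with $s\neq0$, identify $X_{b_1}$ with $(X,\omega)$ in this way, and trivialize $\calx\to D$ smoothly. We get a family of complex structures $\{J_b\}_{b\in D}$ on $X$. By Lemma \ref{l:segre}, it satisfies (D1), (D3) and (D4). It satisfies (D2) with $\eta=F$, because $L+\varepsilon F$ is a K\"ahler class on $\pp^1\times\pp^5$ for every $\varepsilon>0$. So it is a Kronheimer disc of type $(m,F)$. Let $\sigma$ be its class. We identify $H_2(X)$ with $H^2(X)$, so that
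\[
\sigma^2=-m,\qquad\sigma\cdot L=0,\qquad\sigma\cdot F=1.
\]

Let $M$ be the monodromy group of the family of smooth surfaces of bidegree $(n,d)$, acting on $H^2(X)$.

\begin{lemma}\label{l:orbit}
The orbit $M\sigma$ is infinite.
\end{lemma}

\begin{proof}
We have $L^2=r+3d$, $L\cdot F=d$ and $F^2=0$. Let $V\subset H^2(X)$ be the orthogonal complement of $L$ and $F$. The projection of $\sigma$ to the span of $L$ and $F$ is
\[
\frac1d\,L-\frac{r+3d}{d^2}\,F,
\]
and its square is $-(r+3d)/d^2$. This number is greater than $-m=-(r+3)$. Hence the projection $v$ of $\sigma$ to $V$ satisfies $v^2<0$. The space $V$ also contains the real parts of holomorphic 2-forms, which have positive square. So the intersection form on $V$ is non-degenerate and indefinite.

The bundle $\calo(n,d)$ is very ample, and $V$ is the vanishing cohomology of $X$. By Lefschetz theory \cite[Ch.\,3]{V}, the vanishing cycles span $V$ and form a single $M$-orbit up to sign, and $M$ contains the reflections in them. A non-zero invariant subspace of $V$ is not orthogonal to every vanishing cycle. By the reflection formula it contains one of them, and hence all of them. So $V$ is an irreducible real representation of $M$.

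Suppose that $Mv$ is finite. This orbit spans $V$, so $M$ acts on $V$ through a finite group and preserves a positive-definite inner product. With respect to this product, the intersection form is given by a self-adjoint operator that commutes with $M$. Its eigenspaces are invariant, so it is a scalar. Then the intersection form on $V$ is definite, a contradiction.
\end{proof}

Every element of $M$ is induced by a symplectomorphism $\phi$ of $(X,\omega)$ that preserves $F$. The family $\{\phi_*J_b\}_{b\in D}$ is again a Kronheimer disc of type $(m,F)$, and its class is $\phi_*\sigma$. By Lemma \ref{l:orbit}, we obtain infinitely many discs of this type with pairwise distinct classes. By Proposition \ref{p:independent}, the corresponding elements $\theta$ form a basis of a free abelian subgroup of $K_{2m-4}(X,\omega)$. \qed

\end{document}
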